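\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\M}{\mathcal{M}_\varepsilon}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dH}{\,d\mathcal{H}^2}

\begin{document}

\title[A short proof of a thin-film limit]{A short proof of the thin-film limit of the Cahn--Hilliard equation in a curved thin domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

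\begin{abstract}
Miura proved that the weighted average of a weak solution to the Cahn--Hilliard equation in a thin shell converges to the solution of a weighted surface Cahn--Hilliard equation, even if the initial energy per unit thickness grows at a certain rate as the shell shrinks.
We give a short, self-contained proof.
The part of the initial datum with zero average is evolved by the linear biharmonic flow and subtracted from the solution.
The remainder has bounded energy, and the average of the linear part is controlled by the spectral theorem.
No $H^3$-estimate, interpolation inequality, or bound on the gradient of the nonlinear term is needed.
The argument admits slightly larger data and gives an error of first order in the thickness for all of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings and main results}
Throughout, $\Gamma\subset\mathbb{R}^3$ is a closed connected $C^4$ surface with outward unit normal $\bm{\nu}$ and principal curvatures $\kappa_1,\kappa_2$.
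We fix $g_0,g_1\in C^3(\Gamma)$ with $g:=g_1-g_0>0$.
For small $\ep>0$, the thin-domain problem is posed in
\[
  \Oe:=\{y+r\bm{\nu}(y)\mid y\in\Gamma,\ \ep g_0(y)<r<\ep g_1(y)\},
\]
whose outward unit normal is denoted by $\bm{\nu}_\ep$, and reads
\begin{equation}\label{E:CH}
  \left\{
  \begin{aligned}
    &\partial_tu^\ep=\Delta w^\ep,\quad w^\ep=-\Delta u^\ep+F'(u^\ep) &&\text{in }\Oe\times(0,\infty),\\
    &\partial_{\nu_\ep}u^\ep=\partial_{\nu_\ep}w^\ep=0 &&\text{on }\partial\Oe\times(0,\infty),\\
    &u^\ep|_{t=0}=u_0^\ep &&\text{in }\Oe.
  \end{aligned}
  \right.
\end{equation}
With $A_gv:=g^{-1}\mathrm{div}_\Gamma(g\nG v)$, the limit problem is
\begin{equation}\label{E:Lim}
  \partial_tv=A_g\mu,\quad \mu=-A_gv+F'(v)\quad\text{on }\Gamma\times(0,\infty),\qquad v|_{t=0}=v_0.
\end{equation}
The corresponding free energies are
\[
  E_\ep(u):=\int_{\Oe}\Bigl(\frac{|\nabla u|^2}{2}+F(u)\Bigr)dx,\qquad
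  E_g(v):=\int_\Gamma g\Bigl(\frac{|\nG v|^2}{2}+F(v)\Bigr)\dH.
\]

\begin{assumption}\label{A:F}
The potential $F$ belongs to $C^2(\mathbb{R})$, and there are $C_0,C_1,C_2\geq0$ with
\[
  F(\xi)\geq-C_0,\qquad -C_2\leq F''(\xi)\leq C_1(1+\xi^2)\qquad(\xi\in\mathbb{R}).
\]
\end{assumption}

This assumption is in force in the whole paper.
The two problems are compared through the weighted average
\[
  \M u(y):=\frac{1}{\ep g(y)}\int_{\ep g_0(y)}^{\ep g_1(y)}u(y+r\bm{\nu}(y))J(y,r)\,dr,\qquad y\in\Gamma,
\]
where $J(y,r):=(1-r\kappa_1(y))(1-r\kappa_2(y))$.
Weak solutions are understood as in Miura's paper \cite{MiuCH}; see Definitions \ref{D:CH} and \ref{D:Lim}.
Our aim is a simple proof of the following theorem, which contains the main result \cite[Theorem 1.3]{MiuCH} of that paper.

\begin{theorem}\label{T:Main}
For each small $\ep>0$, let $(u^\ep,w^\ep)$ be a global weak solution to \eqref{E:CH} with $u_0^\ep\in H^1(\Oe)$.
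Assume that
\begin{itemize}
  \item[(a)] for some $c>0$ and $\alpha\in[0,1/4]$ and all small $\ep$,
  \begin{align*}
    \ep^{-1}\|u_0^\ep\|_{L^2(\Oe)}^2+\ep^{-1}|E_\ep(u_0^\ep)|&\leq c\ep^{-2\alpha},\\
    \|\M u_0^\ep\|_{L^2(\Gamma)}^2+|E_g(\M u_0^\ep)|&\leq c;
  \end{align*}
  \item[(b)] $\M u_0^\ep$ tends weakly in $L^2(\Gamma)$ to some $v_0\in H^1(\Gamma)$ as $\ep\to0$.
\end{itemize}
Then \eqref{E:Lim} has exactly one global weak solution $(v,\mu)$, and for every $T>0$, as $\ep\to0$,
\begin{equation}\label{E:Conv}
  \begin{aligned}
    \M u^\ep&\to v &&\text{weakly-$\ast$ in }L^\infty(0,T;H^1(\Gamma)),\\
    \M w^\ep&\to\mu &&\text{weakly in }L^2(0,T;H^1(\Gamma)).
  \end{aligned}
\end{equation}
\end{theorem}

The same proof gives two difference estimates.
Below, $\bar\eta$ is the extension of a function $\eta$ on $\Gamma$ that is constant along normal lines, and $\mathbf{P}:=\mathbf{I}_3-\bm{\nu}\otimes\bm{\nu}$.

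\begin{theorem}\label{T:Sur}
Let $(u^\ep,w^\ep)$ and $(v,\mu)$ be global weak solutions to \eqref{E:CH} and \eqref{E:Lim}.
Assume condition {\rm(a)} and $\int_\Gamma g(\M u_0^\ep-v_0)\dH=0$.
Then, with $c$ independent of $\ep$ and $T>0$,
\[
  \|\M u^\ep-v\|_{L^2(0,T;H^1(\Gamma))}\leq ce^{cT}\bigl(\|\M u_0^\ep-v_0\|_{L^2(\Gamma)}+\ep\bigr).
\]
\end{theorem}

\begin{theorem}\label{T:Bulk}
In the situation of Theorem \ref{T:Sur}, with $Q_T:=\Oe\times(0,T)$,
\begin{gather*}
  \|u^\ep-\bar v\|_{L^2(Q_T)}+\|\overline{\mathbf{P}}\nabla u^\ep-\overline{\nG v}\|_{L^2(Q_T)}
  \leq c\ep^{1/2}e^{cT}\bigl(\|\M u_0^\ep-v_0\|_{L^2(\Gamma)}+\ep\bigr),\\
  \|\bar{\bm{\nu}}\cdot\nabla u^\ep\|_{L^2(Q_T)}\leq c\ep^{3/2}(1+T)^{1/2}.
\end{gather*}
\end{theorem}

\begin{remark}
The hypotheses of \cite{MiuCH} imply ours.
There $\Gamma$ is of class $C^5$, $\alpha\leq6/25$, and the upper bound on $F''$ is replaced by $F\in C^3(\mathbb{R})$ and $|F'''(\xi)|\leq c(1+|\xi|)$.
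Theorems \ref{T:Sur} and \ref{T:Bulk} contain \cite[Theorems 1.7 and 1.8]{MiuCH} and improve the rates $\ep^{1-3\alpha}$ and $\ep^{1-\alpha}$ obtained there to $\ep$.
For fixed $\ep$, problem \eqref{E:CH} is solved by the standard Galerkin method (see \cite[Section 8]{MiuCH}).
Our proofs apply to any weak solution, however it was constructed.
\end{remark}

\subsection{Outline of proof}
The difficulty of Theorem \ref{T:Main} is to bound $\M u^\ep$ and $\M w^\ep$ in the spaces of \eqref{E:Conv}.
The energy inequality only gives a bound of order $\Lambda:=\ep^{-\alpha}$.
In \cite{MiuCH} this is overcome by differentiating $E_g(\M u^\ep)$ in time.
One must then estimate the commutators of $\M$ with $\Delta$ and with $F'$ in $H^1(\Gamma)$, which calls for a uniform $H^3$-estimate and for interpolation and product inequalities in $\Oe$.

We remove the excess energy before averaging.
Write $u_0^\ep=p_0+z_0$, where $p_0$ is constant along normal lines and $\M z_0=0$.
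Let $A$ be the Neumann realization of $-\Delta$, and put
\[
  z(t):=e^{-tA^2}z_0,\qquad u^\ep=p+z,\qquad w^\ep=q+Az.
\]
In norms normalized by the thickness, there are two steps.
\begin{enumerate}
  \item Completing the square in the energy inequality gives an energy inequality for $(p,q)$ with one error term, the space-time integral of $F'(u^\ep)\partial_tz$.
  The first factor is $O(\Lambda^3)$ in $L^\infty_tL^2_x$ and the second is $O(\ep\Lambda)$ in $L^1_tL^2_x$.
  As $\ep\Lambda^4\leq1$, the pair $(p,q)$ is bounded (Proposition \ref{P:pq}).
  \item The averages of $z$ and $Az$ start from $\M z_0=0$ and satisfy a linear energy identity with errors of relative size $\ep$.
  These errors are estimated by the spectral theorem with weights in time (Proposition \ref{P:Layer}).
  Only a uniform $H^2$-estimate is needed, and it follows from integration by parts (Lemma \ref{L:H2}).
\end{enumerate}
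Compactness and uniqueness then finish the proof.

\subsection{Literature overview}
The closest work is \cite{MiuCH}, and we know of no other proof of its main theorem.
The estimates of Section \ref{S:Ave} have counterparts in \cite[Section 4]{MiuCH}, and the concluding compactness and $H^{-1}$ arguments are standard ones that are also used there.
We prove all of these here and use no result of \cite{MiuCH}.
For the weighted average in second order problems see \cite{Miu17,MiuGL,MiuP}, and for an abstract approach to gradient flows on varying Hilbert spaces see \cite{GLR}.

The devices that we combine are known from other equations.
Rescaling to unit thickness and splitting off the vertical mean go back to Hale and Raugel \cite{HR}.
They were applied to large data for the Navier--Stokes equations in flat thin domains in \cite{RS,IR}, where the mean commutes with the linear operator.
Chemin and Gallagher \cite{CG} subtract the free evolution of the part with zero vertical mean for the periodic Navier--Stokes equations.
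Completing the square in an energy inequality is the method of weak-strong uniqueness \cite{Ser}, and our proof of the energy inequality follows Alt and Luckhaus \cite{AL}.
Deriving a uniform $H^2$-estimate by combining the integrals over the two boundary components is an idea used for the Stokes operator in \cite{MiuNS}.
Our contribution is to show that steps (1) and (2) can replace the higher order analysis of \cite{MiuCH}.

\subsection{Organization of the paper}
Section \ref{S:Pre} proves the inequalities on $\Oe$ that we need.
Sections \ref{S:Weak} and \ref{S:Ave} treat the energy inequality and the operator $\M$.
The function $z$ is studied in Section \ref{S:Layer}, and the theorems are proved in Section \ref{S:TFL}.

\section{Preliminaries}\label{S:Pre}

\subsection{Notations and classical results}
Constants $c$ may depend on $\Gamma$, $g_0$, $g_1$, $F$, and the constant in (a), but never on $\ep$, $t$, or $T$.
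We use
\begin{align*}
  (u,\varphi)_\ep&:=\ep^{-1}\int_{\Oe}u\varphi\,dx, & \|u\|_k&:=\ep^{-1/2}\|u\|_{H^k(\Oe)}\quad(k=0,1,2),\\
  (v,\eta)_g&:=\int_\Gamma gv\eta\dH, & \|v\|_g&:=(v,v)_g^{1/2},
\end{align*}
also for vector fields.
The pairings between $[H^1]'$ and $H^1$ that extend these products are $\langle f,\varphi\rangle_\ep:=\ep^{-1}\langle f,\varphi\rangle$ and $\langle f,\eta\rangle_g:=\langle f,g\eta\rangle$.
Put $\Sigma:=\Gamma\times(0,1)$ and, for $S=\Oe$ or $\Gamma$,
\[
  \mathcal{E}_T(S):=L^2(0,T;H^1(S))\cap H^1(0,T;[H^1(S)]').
\]
Besides basic functional analysis and the calculus of tubular neighborhoods, we use the following facts.
None of them involves uniformity in $\ep$.
\begin{itemize}
  \item[(C1)] On the fixed manifolds $\Gamma$ and $\Sigma$, Poincar\'e's inequality and the embedding $H^1\subset L^6$ hold.
  On $\Gamma$ the embedding is compact, and $\|\eta\|_{H^1(\Gamma)}\leq c\|\nG\eta\|_g$ if $(\eta,1)_g=0$.
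  \item[(C2)] Let $\Omega$ be a bounded $C^2$ domain with outward unit normal $\bm{\nu}_\Omega$.
  If $u\in H^1(\Omega)$, $f\in L^2(\Omega)$, and $\int_\Omega\nabla u\cdot\nabla\varphi\,dx=\int_\Omega f\varphi\,dx$ for all $\varphi\in H^1(\Omega)$, then $u\in H^2(\Omega)$, $-\Delta u=f$, and $\bm{\nu}_\Omega\cdot\nabla u=0$ on $\partial\Omega$ \cite[Section 2.4]{Gri}.
  \item[(C3)] For such $\Omega$ and any $u\in H^2(\Omega)$ with $\bm{\nu}_\Omega\cdot\nabla u=0$ on $\partial\Omega$, the integration by parts formula
  \[
    \int_\Omega\bigl(|\Delta u|^2-|\nabla^2u|^2\bigr)dx=\int_{\partial\Omega}\nabla u\cdot(\nabla u\cdot\nabla)\bm{\nu}_\Omega\dH
  \]
  holds, the derivative of $\bm{\nu}_\Omega$ being tangential \cite[Theorem 3.1.1.1]{Gri}.
  \item[(C4)] We have $\mathcal{E}_T(S)\subset C([0,T];L^2(S))$, and the $L^2$-product of two elements of $\mathcal{E}_T(S)$ is absolutely continuous and obeys the product rule \cite[Section II.5]{BF}.
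  In particular, elements of $\mathcal{E}_T(S)\cap L^\infty(0,T;H^1(S))$ are weakly continuous in $H^1(S)$.
  \item[(C5)] Bounded subsets of $\mathcal{E}_T(\Gamma)\cap L^\infty(0,T;H^1(\Gamma))$ are relatively compact in the space $C([0,T];L^6(\Gamma))$, by (C1) and the Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim}.
\end{itemize}

\subsection{Curved thin domain}
On a fixed closed tubular neighborhood of $\Gamma$, the signed distance $d$ is $C^4$, the nearest point projection $\pi$ is $C^3$, $\bar\eta=\eta\circ\pi$, $\nabla d=\bar{\bm{\nu}}$, and $c^{-1}\leq1-d\bar\kappa_i\leq c$ \cite[Section 14.6]{GT}.
We take $\ep<1$ so small that $\Oe$ lies in this neighborhood.
For a vector field $\mathbf{v}$, the $k$-th column of $\nG\mathbf{v}$ is the tangential gradient of its $k$-th component.
The matrix $\mathbf{W}:=-\nG\bm{\nu}$ is symmetric and $C^2$, satisfies $\mathbf{PW}=\mathbf{W}$, and has eigenvalues $\kappa_1,\kappa_2,0$.

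For $(y,s)\in\Sigma$ and a function $u$ on $\Oe$, set $h(y,s):=g_0(y)+sg(y)$ and
\[
  u^\sharp(y,s):=u\bigl(y+\ep h(y,s)\bm{\nu}(y)\bigr),\qquad
  \mathbf{B}:=(\mathbf{I}_3-\ep h\mathbf{W})^{-1}.
\]
Also write $j:=J(y,\ep h)=\det(\mathbf{I}_3-\ep h\mathbf{W})=1+\ep j_1$.
Then $c^{-1}\leq j\leq c$, and $\mathbf{B}$ and $j_1$ are bounded in $C^2(\overline\Sigma)$ uniformly in $\ep$.
The change of variables formula and the chain rule give
\begin{gather}
  \ep^{-1}\int_{\Oe}u\,dx=\int_\Gamma g\int_0^1ju^\sharp\,ds\dH,\qquad \M u=\int_0^1ju^\sharp\,ds,\label{E:CoV}\\
  \nG u^\sharp=\{\mathbf{P}+\ep\nG(h\bm{\nu})\}(\nabla u)^\sharp,\qquad \partial_su^\sharp=\ep g\,\bm{\nu}\cdot(\nabla u)^\sharp.\label{E:Chain}
\end{gather}
For $u=\bar\eta$ we have $u^\sharp=\eta$.
Since $\nG(h\bm{\nu})=\nG h\otimes\bm{\nu}-h\mathbf{W}$, formula \eqref{E:Chain} becomes
\begin{equation}\label{E:Ext}
  \bar{\bm{\nu}}\cdot\nabla\bar\eta=0,\qquad(\nabla\bar\eta)^\sharp=\mathbf{B}\nG\eta.
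\end{equation}
By \eqref{E:CoV}, the norms $\ep^{-1/r}\|u\|_{L^r(\Oe)}$ and $\|u^\sharp\|_{L^r(\Sigma)}$ are uniformly equivalent for $1\leq r<\infty$, and $c^{-1}\leq(1,1)_\ep\leq c$.
Hence \eqref{E:Chain} gives
\begin{equation}\label{E:Pull}
  \|\nG u^\sharp\|_{L^2(\Sigma)}+\ep^{-1}\|\partial_su^\sharp\|_{L^2(\Sigma)}\leq c\|\nabla u\|_0.
\end{equation}

\subsection{Basic results}

\begin{lemma}\label{L:Basic}
Let $u,\tilde u,\varphi\in H^1(\Oe)$ and $N:=1+\|u\|_1+\|\tilde u\|_1$. Then
\begin{align}
  \|u\|_1&\leq c\bigl(\|\nabla u\|_0+|(u,1)_\ep|\bigr),\label{E:Poin}\\
  \|F'(u)\|_0&\leq c(1+\|u\|_1^3),\label{E:F1}\\
  |(F(u)-F(\tilde u),1)_\ep|&\leq cN^3\|u-\tilde u\|_0,\label{E:F0}\\
  |(F'(u)-F'(\tilde u),\varphi)_\ep|&\leq cN^2\|u-\tilde u\|_0\|\varphi\|_1.\label{E:F2}
\end{align}
\end{lemma}

\begin{proof}
By (C1) on $\Sigma$ and \eqref{E:Pull}, we have $\min_{k\in\mathbb{R}}\|u-k\|_0\leq c\|\nabla u\|_0$ and $\|u^\sharp\|_{L^6(\Sigma)}\leq c\|u\|_1$.
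The minimum is attained at $k=(u,1)_\ep/(1,1)_\ep$, which proves \eqref{E:Poin}.
Since $|F'(\xi)|\leq c(1+|\xi|^3)$ and $|F''(\xi)|\leq c(1+\xi^2)$, the other bounds follow from the $L^6$-estimate, the mean value theorem, and H\"older's inequality on $\Sigma$.
The exponents are $(2,2)$ for \eqref{E:F0} and $(3,2,6)$ for \eqref{E:F2}.
\end{proof}

\begin{lemma}\label{L:H2}
If $u\in H^2(\Oe)$ and $\partial_{\nu_\ep}u=0$ on $\partial\Oe$, then
\[
  \|u\|_2\leq c(\|\Delta u\|_0+\|u\|_1),\qquad \|\bar{\bm{\nu}}\cdot\nabla u\|_0\leq c\ep\|u\|_2.
\]
\end{lemma}

\begin{proof}
The function $\rho:=(d-\ep\bar g_0)/\bar g$ is bounded in $C^3$ uniformly in $\ep$, and $\Oe=\{0<\rho<\ep\}$.
On $\overline{\Oe}$ we have
\[
  \bar g\nabla\rho=\bar{\bm{\nu}}-(\ep\nabla\bar g_0+\rho\nabla\bar g),
\]
where the bracket is $O(\ep)$ and orthogonal to $\bar{\bm{\nu}}$.
Thus $|\bar g\nabla\rho|\geq1$, the field $\mathbf{n}:=\nabla\rho/|\nabla\rho|$ is uniformly bounded in $C^2(\overline{\Oe})$, and $|\mathbf{n}-\bar{\bm{\nu}}|\leq c\ep$.
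Moreover, $\bm{\nu}_\ep=\mathbf{n}$ on $\{\rho=\ep\}$ and $\bm{\nu}_\ep=-\mathbf{n}$ on $\{\rho=0\}$; in both cases the sign is $\mathbf{n}\cdot\bm{\nu}_\ep$.
With $G:=\nabla u\cdot(\nabla u\cdot\nabla)\mathbf{n}\in W^{1,1}(\Oe)$, formula (C3) and the divergence theorem therefore give
\[
  \int_{\Oe}\bigl(|\Delta u|^2-|\nabla^2u|^2\bigr)dx=\int_{\partial\Oe}G\,\mathbf{n}\cdot\bm{\nu}_\ep\dH=\int_{\Oe}\mathrm{div}(G\mathbf{n})\,dx.
\]
The first estimate follows, because
\[
  |\mathrm{div}(G\mathbf{n})|\leq c|\nabla u|(|\nabla u|+|\nabla^2u|)\leq\tfrac12|\nabla^2u|^2+c|\nabla u|^2.
\]
Next, $f:=\mathbf{n}\cdot\nabla u$ vanishes on $\partial\Oe$, so $\|f^\sharp\|_{L^2(\Sigma)}\leq\|\partial_sf^\sharp\|_{L^2(\Sigma)}\leq c\ep\|u\|_2$ by \eqref{E:Pull}.
Together with $|\mathbf{n}-\bar{\bm{\nu}}|\leq c\ep$, this proves the second estimate.
\end{proof}

\section{Weak solution to the thin-domain problem}\label{S:Weak}
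From now on we write $u,w,u_0$ for $u^\ep,w^\ep,u_0^\ep$ when no confusion can arise.

\begin{definition}\label{D:CH}
A global weak solution to \eqref{E:CH} with $u_0\in H^1(\Oe)$ is a pair with
\[
  u\in\mathcal{E}_T(\Oe)\cap L^\infty(0,T;H^1(\Oe)),\qquad w\in L^2(0,T;H^1(\Oe))
\]
for every $T>0$, such that $u(0)=u_0$ and, for a.a.\ $t>0$ and all $\varphi\in H^1(\Oe)$,
\begin{equation}\label{E:Weak}
  \langle\partial_tu,\varphi\rangle_\ep=-(\nabla w,\nabla\varphi)_\ep,\qquad
  (w,\varphi)_\ep=(\nabla u,\nabla\varphi)_\ep+(F'(u),\varphi)_\ep.
\end{equation}
\end{definition}

Since $H^1(\Oe)$ is separable, this is equivalent to the time-integrated formulation of \cite{MiuCH}.
The choice $\varphi=1$ shows that
\begin{equation}\label{E:Mass}
  (u(t),1)_\ep=(u_0,1)_\ep,\qquad (w,1)_\ep=(F'(u),1)_\ep.
\end{equation}

\begin{lemma}\label{L:Energy}
Every global weak solution satisfies, for a.a.\ $t>0$,
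\begin{equation}\label{E:Energy}
  \ep^{-1}E_\ep(u(t))+\int_0^t\|\nabla w\|_0^2\,d\tau\leq\ep^{-1}E_\ep(u_0).
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ by $u_0$ to negative times, and let $\delta_\sigma(\tau):=u(\tau)-u(\tau-\sigma)$ for $\sigma>0$.
Taylor's formula, $F''\geq-C_2$, and \eqref{E:Weak} give, for a.a.\ $\tau>0$,
\begin{align*}
  \ep^{-1}\{E_\ep(u(\tau))-E_\ep(u(\tau-\sigma))\}
  &\leq(\nabla u,\nabla\delta_\sigma)_\ep+(F'(u),\delta_\sigma)_\ep+\tfrac{C_2}{2}\|\delta_\sigma\|_0^2\\
  &=\bigl(\delta_\sigma,w+\tfrac{C_2}{2}\delta_\sigma\bigr)_\ep.
\end{align*}
Dividing by $\sigma$ and integrating over $(0,t)$, we get
\[
  \frac1\sigma\int_{t-\sigma}^t\ep^{-1}E_\ep(u)\,d\tau-\ep^{-1}E_\ep(u_0)\leq\int_0^t\bigl\langle\sigma^{-1}\delta_\sigma,w+\tfrac{C_2}{2}\delta_\sigma\bigr\rangle_\ep\,d\tau.
\]
As $\sigma\to0$, we have $\sigma^{-1}\delta_\sigma\to\partial_tu$ in $L^2(0,t;[H^1(\Oe)]')$ and $\delta_\sigma\to0$ in $L^2(0,t;H^1(\Oe))$.
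So the right-hand side tends to $\int_0^t\langle\partial_tu,w\rangle_\ep\,d\tau=-\int_0^t\|\nabla w\|_0^2\,d\tau$, and \eqref{E:Energy} holds at every Lebesgue point of $E_\ep(u(\cdot))$.
\end{proof}

\section{Weighted average operator}\label{S:Ave}
In this section $u$ is an arbitrary function.
By \eqref{E:CoV}, averaging is adjoint to extension:
\begin{equation}\label{E:Adj}
  (u,\bar\eta)_\ep=(\M u,\eta)_g.
\end{equation}
Also, $\M\bar\eta=m_\ep\eta$, where $m_\ep:=\int_0^1j\,ds$ satisfies $m_\ep\geq c^{-1}$ and $\|m_\ep-1\|_{C^1(\Gamma)}\leq c\ep$.

\begin{lemma}\label{L:Ave}
Whenever the right-hand sides are finite,
\begin{gather}
  \|\M u\|_{H^k(\Gamma)}\leq c\|u\|_k,\qquad\|\bar\eta\|_k\leq c\|\eta\|_{H^k(\Gamma)}\qquad(k=0,1),\label{E:Bdd}\\
  \|u-\overline{\M u}\|_0\leq c\ep\|u\|_1,\qquad
  \|\overline{\mathbf{P}}\nabla u-\overline{\nG\M u}\|_0\leq c\ep\|u\|_2.\label{E:App}
\end{gather}
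\end{lemma}

\begin{proof}
The bounds \eqref{E:Bdd} follow from \eqref{E:CoV}, \eqref{E:Ext}, and \eqref{E:Pull}.
For the first bound in \eqref{E:App}, write
\[
  u^\sharp-\M u=\Bigl(u^\sharp-\int_0^1u^\sharp\,ds\Bigr)-\ep\int_0^1j_1u^\sharp\,ds
\]
and use Poincar\'e's inequality in $s$ and \eqref{E:Pull}.
Differentiating $\M u=\int_0^1ju^\sharp\,ds$ by means of \eqref{E:Chain}, we find
\begin{equation}\label{E:Grad}
  \nG\M u=\M(\overline{\mathbf{P}}\nabla u)+\ep\int_0^1\bigl\{j\nG(h\bm{\nu})(\nabla u)^\sharp+u^\sharp\nG j_1\bigr\}\,ds.
\end{equation}
The last term is at most $c\ep\|u\|_1$ in $L^2(\Gamma)$.
Hence the second bound in \eqref{E:App} follows from the first, applied to the components of $\overline{\mathbf{P}}\nabla u$.
\end{proof}

\begin{lemma}\label{L:Comm}
For $u\in H^1(\Oe)$ and $\eta\in H^1(\Gamma)$, let
\[
  R_\ep(u,\eta):=(\nabla u,\nabla\bar\eta)_\ep-(\nG\M u,\nG\eta)_g.
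\]
Then $|R_\ep(u,\eta)|\leq c\ep\|u\|_1\|\nG\eta\|_g$.
If $u\in H^2(\Oe)$, then also $|R_\ep(u,\eta)|\leq c\ep\|u\|_2\|\eta\|_g$.
\end{lemma}

\begin{proof}
The matrix $\mathbf{B}$ is symmetric and $\mathbf{PB}=\mathbf{P}+\ep h\mathbf{WB}$.
So \eqref{E:CoV} and \eqref{E:Ext} give
\[
  (\nabla u,\nabla\bar\eta)_\ep=\Bigl(\M(\overline{\mathbf{P}}\nabla u)+\ep\int_0^1jh\mathbf{WB}(\nabla u)^\sharp\,ds,\ \nG\eta\Bigr)_g.
\]
Comparing with \eqref{E:Grad}, we obtain $R_\ep(u,\eta)=\ep(\mathbf{X},\nG\eta)_g$ with the tangential field
\[
  \mathbf{X}:=\int_0^1\bigl\{j\bigl(h\mathbf{WB}-\nG(h\bm{\nu})\bigr)(\nabla u)^\sharp-u^\sharp\nG j_1\bigr\}\,ds.
\]
The coefficients of $(\nabla u)^\sharp$ and $u^\sharp$ are uniformly bounded in $C^1(\overline\Sigma)$.
Applying \eqref{E:Pull} to $u$ and its first derivatives, we get $\|\mathbf{X}\|_{H^k(\Gamma)}\leq c\|u\|_{k+1}$ for $k=0,1$.
The case $k=0$ proves the first claim.
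The case $k=1$ proves the second, since $(\mathbf{X},\nG\eta)_g=-\int_\Gamma\eta\,\mathrm{div}_\Gamma(g\mathbf{X})\dH$.
\end{proof}

\section{Initial layer}\label{S:Layer}
In the rest of the paper, condition (a) is assumed and
\[
  \Lambda:=\ep^{-\alpha},\qquad\text{so that}\qquad\Lambda\geq1,\quad\ep\Lambda^4\leq1.
\]

\subsection{Definition and basic properties}
Let $A$ be the self-adjoint operator on the space $\{f\in L^2(\Oe)\mid(f,1)_\ep=0\}$ associated with the form $(\nabla f,\nabla\varphi)_\ep$.
Then $\|A^{1/2}f\|_0=\|\nabla f\|_0$, and $(Af,\varphi)_\ep=(\nabla f,\nabla\varphi)_\ep$ for $f\in D(A)$ and all $\varphi\in H^1(\Oe)$.
By \eqref{E:Poin}, (C2), and Lemma \ref{L:H2}, the operator $A$ is positive and invertible, and
\begin{equation}\label{E:A}
  \|f\|_1\leq c\|A^{1/2}f\|_0,\qquad\|f\|_2\leq c\|Af\|_0\qquad(f\in D(A)).
\end{equation}

Since $F\geq-C_0$, condition (a) gives $\|u_0\|_1\leq c\Lambda$ and $\|\M u_0\|_{H^1(\Gamma)}\leq c$.
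We define
\[
  p_0:=\overline{m_\ep^{-1}\M u_0},\qquad z_0:=u_0-p_0.
\]
Then $\M z_0=0$, and hence $(z_0,1)_\ep=0$ by \eqref{E:Adj}.
We claim that
\begin{equation}\label{E:Data}
  \|p_0\|_1\leq c,\quad\|z_0\|_1\leq c\Lambda,\quad\|z_0\|_0\leq c\ep\Lambda,\quad\|A^{-1/2}z_0\|_0\leq c\ep^2\Lambda.
\end{equation}
The first three bounds come from \eqref{E:Bdd} and \eqref{E:App}.
For the last one, put $\varphi:=A^{-1}z_0$.
Then \eqref{E:Adj}, \eqref{E:App}, and \eqref{E:A} give
\[
  \|A^{-1/2}z_0\|_0^2=(z_0,\varphi-\overline{\M\varphi})_\ep\leq c\ep\|z_0\|_0\|\varphi\|_1\leq c\ep^2\Lambda\|A^{-1/2}z_0\|_0.
\]

The initial layer is $z(t):=e^{-tA^2}z_0$.
It is continuous on $[0,\infty)$ with values in $H^1(\Oe)$, is smooth on $(0,\infty)$ with values in the domain of any power of $A$, and solves $\partial_tz=-A^2z$.

\begin{lemma}\label{L:z}
For all $T>0$,
\begin{gather}
  \int_0^\infty\bigl(t^{-1/2}\|Az\|_0^2+\|A^{3/2}z\|_0^2+t^{1/2}\|A^2z\|_0^2\bigr)dt\leq c\Lambda^2,\label{E:zW}\\
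  \int_0^\infty\|\partial_tz\|_0\,dt\leq c\ep\Lambda,\qquad\int_0^T\|Az\|_1\,dt\leq cT^{1/4},\label{E:z1}\\
  \int_0^\infty\bigl(\|z\|_1^6+\|Az\|_0^2\bigr)dt\leq c.\label{E:z6}
\end{gather}
\end{lemma}

\begin{proof}
For $\lambda>0$ and $k=2,3,4$, scaling shows that $\int_0^\infty t^{(k-3)/2}\lambda^ke^{-2t\lambda^2}dt=c_k\lambda$ with a finite constant $c_k$.
By the spectral theorem, the integral in \eqref{E:zW} equals $(c_2+c_3+c_4)\|A^{1/2}z_0\|_0^2$, which proves \eqref{E:zW}.
In the same way, $\int_0^\infty\|Az\|_0^2\,dt=\frac12\|z_0\|_0^2\leq c$.

Next let $k\in\{1,3,4\}$.
We apply $\sup_{\lambda>0}\lambda^{(k\mp1)/2}e^{-t\lambda^2}\leq ct^{-(k\mp1)/4}$ to $A^{\pm1/2}z_0$ and use \eqref{E:Data}.
This gives
\[
  \|A^{k/2}z(t)\|_0\leq c\Lambda\,t^{-(k-1)/4}\theta(t),\qquad\theta(t):=\min\{1,\ep^2t^{-1/2}\}.
\]
Splitting at $t=\ep^4$, we compute $\int_0^\infty\theta^6\,dt=\frac32\ep^4$ and $\int_0^\infty t^{-3/4}\theta\,dt=8\ep$.
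In particular, $\int_0^Tt^{-1/2}\theta\,dt\leq8\ep T^{1/4}$.
The remaining bounds now follow from \eqref{E:A} and $\ep\Lambda^4\leq1$.
\end{proof}

\subsection{Average of the initial layer}

\begin{proposition}\label{P:Layer}
We have
\[
  \sup_{t\geq0}\|\M z\|_{H^1(\Gamma)}^2+\int_0^\infty\|\M Az\|_{H^1(\Gamma)}^2\,dt\leq c\ep\Lambda^2\leq c.
\]
\end{proposition}

\begin{proof}
Let $\zeta:=\M z$ and $\omega:=\M Az$.
For $f\in D(A)$ and $\eta\in H^1(\Gamma)$, formula \eqref{E:Adj} gives
\[
  (\M Af,\eta)_g=(\nabla f,\nabla\bar\eta)_\ep=(\nG\M f,\nG\eta)_g+R_\ep(f,\eta).
\]
For $t>0$ we take $(f,\eta)=(z,\partial_t\zeta)$ and $(f,\eta)=(Az,\omega)$.
The left-hand sides are $(\omega,\partial_t\zeta)_g$ and $-(\partial_t\zeta,\omega)_g$, so the sum of the two identities is
\[
  \frac12\frac{d}{dt}\|\nG\zeta\|_g^2+\|\nG\omega\|_g^2=-R_\ep(z,\partial_t\zeta)-R_\ep(Az,\omega).
\]
By Lemma \ref{L:Comm}, \eqref{E:Bdd}, and \eqref{E:A},
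\begin{align*}
  |R_\ep(z,\partial_t\zeta)|&\leq c\ep\|Az\|_0\|A^2z\|_0\leq c\ep\bigl(t^{-1/2}\|Az\|_0^2+t^{1/2}\|A^2z\|_0^2\bigr),\\
  |R_\ep(Az,\omega)|&\leq c\ep\|Az\|_1^2\leq c\ep\|A^{3/2}z\|_0^2.
\end{align*}
We integrate in time, using \eqref{E:zW} and the fact that $\zeta(t)\to\M z_0=0$ in $H^1(\Gamma)$ as $t\to0$.
This bounds the gradients of $\zeta$ and $\omega$ as claimed.
Finally, $(\zeta,1)_g=(\omega,1)_g=0$ by \eqref{E:Adj}, so (C1) gives the full norms.
\end{proof}

\section{Thin-film limit problem}\label{S:TFL}

\subsection{Estimates for a solution to the thin-domain problem}

\begin{proposition}\label{P:pq}
The functions $p:=u-z$ and $q:=w-Az$ satisfy, for all $T>0$,
\begin{equation}\label{E:pq}
  \sup_{t\geq0}\|p\|_1\leq c,\qquad\int_0^T\bigl(\|q\|_1^2+\|u\|_1^6\bigr)dt\leq c(1+T).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:Mass}, $(u,1)_\ep=(p,1)_\ep=(p_0,1)_\ep$ is bounded.
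So \eqref{E:Energy}, (a), $F\geq-C_0$, and Lemma \ref{L:Basic} give the rough bounds
\begin{equation}\label{E:Rough}
  \|u(t)\|_1\leq c\Lambda,\qquad\|F'(u(t))\|_0\leq c\Lambda^3\qquad\text{for a.a.\ }t>0.
\end{equation}
For $t>0$ we have $(\nabla u,\nabla z)_\ep=(u,Az)_\ep$.
We differentiate by (C4), and use \eqref{E:Weak} with $\varphi=Az$ and $\varphi=\partial_tz=-A^2z$:
\begin{align*}
  \frac{d}{dt}(\nabla u,\nabla z)_\ep&=\langle\partial_tu,Az\rangle_\ep+(\nabla u,\nabla\partial_tz)_\ep\\
  &=-(\nabla w,\nabla Az)_\ep+(w-F'(u),\partial_tz)_\ep\\
  &=-2(\nabla w,\nabla Az)_\ep-(F'(u),\partial_tz)_\ep.
\end{align*}
Since also $\frac12\frac{d}{dt}\|\nabla z\|_0^2=-\|\nabla Az\|_0^2$, expanding the squares yields
\[
  \frac12\frac{d}{dt}\bigl(\|\nabla p\|_0^2-\|\nabla u\|_0^2\bigr)+\|\nabla q\|_0^2-\|\nabla w\|_0^2=(F'(u),\partial_tz)_\ep.
\]
The bracket equals $\|\nabla z\|_0^2-2(\nabla u,\nabla z)_\ep$.
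It is continuous at $t=0$, because $z$ is strongly and $u$ is weakly continuous in $H^1(\Oe)$.
The other terms are integrable near $t=0$ by Lemma \ref{L:z}.
We integrate over $(0,t)$ and add \eqref{E:Energy} to get, for a.a.\ $t>0$,
\begin{multline}\label{E:Key}
  \frac12\|\nabla p(t)\|_0^2+(F(u(t)),1)_\ep+\int_0^t\|\nabla q\|_0^2\,d\tau\\
  \leq\frac12\|\nabla p_0\|_0^2+(F(u_0),1)_\ep+\int_0^t(F'(u),\partial_tz)_\ep\,d\tau.
\end{multline}
The last integral is at most $c\Lambda^3\cdot\ep\Lambda\leq c$ by \eqref{E:Rough} and \eqref{E:z1}.
By \eqref{E:Data} and \eqref{E:F0}, used for the pairs $(u_0,p_0)$ and $(p_0,0)$,
\[
  (F(u_0),1)_\ep\leq(F(p_0),1)_\ep+c\Lambda^3\|z_0\|_0\leq c+c\ep\Lambda^4\leq c.
\]
Thus the right-hand side of \eqref{E:Key} is bounded.
As $F\geq-C_0$, we obtain $\int_0^\infty\|\nabla q\|_0^2\,dt\leq c$ and, by \eqref{E:Poin}, $\|p(t)\|_1\leq c$ for a.a.\ $t$.
Weak continuity extends the latter to all $t$.
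Now $u=p+z$ and \eqref{E:z6} give $\int_0^T\|u\|_1^6\,dt\leq c(1+T)$.
Finally,
\[
  |(q,1)_\ep|=|(F'(u),1)_\ep|\leq c(1+\|u\|_1^3)
\]
by \eqref{E:Mass} and \eqref{E:F1}, so \eqref{E:Poin} completes the bound on $q$.
\end{proof}

\subsection{Estimates for the averaged solution}

\begin{proposition}\label{P:Ave}
Let $v^\ep:=\M u$ and $\mu^\ep:=\M w$.
Then $v^\ep(0)=\M u_0$ and, for all $T>0$,
\begin{equation}\label{E:Unif}
  \sup_{t\geq0}\|v^\ep\|_{H^1(\Gamma)}\leq c,\qquad
  \int_0^T\bigl(\|\mu^\ep\|_{H^1(\Gamma)}^2+\|\partial_tv^\ep\|_{[H^1(\Gamma)]'}^2\bigr)dt\leq c(1+T).
\end{equation}
Moreover, for a.a.\ $t>0$ and all $\eta\in H^1(\Gamma)$,
\begin{equation}\label{E:Approx}
  \begin{aligned}
    |\langle\partial_tv^\ep,\eta\rangle_g+(\nG\mu^\ep,\nG\eta)_g|&\leq a(t)\|\nG\eta\|_g,\\
    |(\mu^\ep,\eta)_g-(\nG v^\ep,\nG\eta)_g-(F'(v^\ep),\eta)_g|&\leq b(t)\|\eta\|_{H^1(\Gamma)},
  \end{aligned}
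\end{equation}
where $a,b\geq0$ satisfy
\begin{equation}\label{E:ab}
  \Lambda^{-1}\|a\|_{L^2(0,T)}+\|a\|_{L^1(0,T)}+\|b\|_{L^2(0,T)}\leq c\ep(1+T).
\end{equation}
\end{proposition}

\begin{proof}
We have $v^\ep=\M p+\M z$ and $\mu^\ep=\M q+\M Az$.
The bounds on $v^\ep$ and $\mu^\ep$ therefore follow from \eqref{E:Bdd} and Propositions \ref{P:Layer} and \ref{P:pq}.

By \eqref{E:Adj} and \eqref{E:Bdd}, $v^\ep$ belongs to $\mathcal{E}_T(\Gamma)$, with $v^\ep(0)=\M u_0$ and $\langle\partial_tv^\ep,\eta\rangle_g=\langle\partial_tu,\bar\eta\rangle_\ep$.
Taking $\varphi=\bar\eta$ in \eqref{E:Weak}, we see that the two expressions inside the absolute values in \eqref{E:Approx} are $-R_\ep(w,\eta)$ and
\[
  R_\ep(u,\eta)+\bigl(F'(u)-F'(\overline{v^\ep}),\bar\eta\bigr)_\ep+\bigl((m_\ep-1)F'(v^\ep),\eta\bigr)_g.
\]
We estimate $R_\ep$ by the first bound of Lemma \ref{L:Comm}, the middle term by \eqref{E:F2} and Lemma \ref{L:Ave}, and the last term by $|m_\ep-1|\leq c\ep$ and $\|F'(v^\ep)\|_g\leq c$.
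This proves \eqref{E:Approx} with
\[
  a:=c\ep\|w\|_1\leq c\ep(\|q\|_1+\|Az\|_1),\qquad b:=c\ep(1+\|u\|_1^3).
\]
By \eqref{E:pq}, \eqref{E:A}, and \eqref{E:zW}, we have $\|a\|_{L^2(0,T)}^2\leq c\ep^2\Lambda^2(1+T)$.
The rest of \eqref{E:ab} follows from \eqref{E:pq} and \eqref{E:z1}.
Lastly, the first line of \eqref{E:Approx} gives $\|\partial_tv^\ep\|_{[H^1(\Gamma)]'}\leq c(\|\mu^\ep\|_{H^1(\Gamma)}+a)$, which completes \eqref{E:Unif}.
\end{proof}

\subsection{Weak solution to the limit problem}

\begin{definition}\label{D:Lim}
A weak solution to \eqref{E:Lim} on $[0,T)$ with $v_0\in H^1(\Gamma)$ is a pair
\begin{equation}\label{E:Class}
  v\in\mathcal{E}_T(\Gamma)\cap L^\infty(0,T;H^1(\Gamma)),\qquad\mu\in L^2(0,T;H^1(\Gamma))
\end{equation}
such that $v(0)=v_0$ and, for a.a.\ $t\in(0,T)$ and all $\eta\in H^1(\Gamma)$,
\begin{equation}\label{E:LimW}
  \langle\partial_tv,\eta\rangle_g=-(\nG\mu,\nG\eta)_g,\qquad(\mu,\eta)_g=(\nG v,\nG\eta)_g+(F'(v),\eta)_g.
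\end{equation}
It is called global if this holds for every $T>0$.
\end{definition}

One stability estimate gives both uniqueness and the rate of convergence.

\begin{lemma}\label{L:Stab}
Let $(v,\mu)$ be a weak solution to \eqref{E:Lim} on $[0,T)$.
Let $(\tilde v,\tilde\mu)$ be a pair in the class \eqref{E:Class} that satisfies \eqref{E:Approx} in place of $(v^\ep,\mu^\ep)$, with some nonnegative $a,b\in L^2(0,T)$.
If $(\tilde v(0)-v_0,1)_g=0$, then
\[
  \|\tilde v-v\|_{L^2(0,T;H^1(\Gamma))}\leq ce^{cT}\bigl(\|\tilde v(0)-v_0\|_g+\|a\|_{L^1(0,T)}+\|b\|_{L^2(0,T)}\bigr).
\]
In particular, a weak solution to \eqref{E:Lim} on $[0,T)$ is determined by $v_0$.
\end{lemma}

\begin{proof}
Let $\chi:=\tilde v-v$.
The choice $\eta=1$ shows that $(\chi(t),1)_g=0$ for all $t$.
By (C1) and the Lax--Milgram theorem, each $f\in[H^1(\Gamma)]'$ with $\langle f,1\rangle_g=0$ determines a unique $L_gf\in H^1(\Gamma)$ with
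\[
  (L_gf,1)_g=0,\qquad(\nG L_gf,\nG\eta)_g=\langle f,\eta\rangle_g\quad(\eta\in H^1(\Gamma)),
\]
and $L_g$ is linear and bounded.
So $\psi:=L_g\chi$ lies in $H^1(0,T;H^1(\Gamma))$, and $Y:=\|\nG\psi\|_g$ satisfies $Y(0)\leq c\|\chi(0)\|_g$ and $\|\chi\|_g^2\leq Y\|\nG\chi\|_g$.
We test the first equations with $\psi$ and the second ones with $\chi$.
Since $F''\geq-C_2$,
\begin{align*}
  \frac12\frac{d}{dt}Y^2=\langle\partial_t\chi,\psi\rangle_g&\leq-(\tilde\mu-\mu,\chi)_g+aY\\
  &\leq-\|\nG\chi\|_g^2+C_2\|\chi\|_g^2+b\|\chi\|_{H^1(\Gamma)}+aY\\
  &\leq-\tfrac12\|\nG\chi\|_g^2+cY^2+cb^2+aY,
\end{align*}
where the last step uses (C1) and Young's inequality.
Gronwall's inequality now gives
\[
  \max_{[0,T]}Y^2+\int_0^T\|\nG\chi\|_g^2\,dt\leq ce^{cT}\Bigl(Y(0)^2+\|b\|_{L^2(0,T)}^2+\|a\|_{L^1(0,T)}\max_{[0,T]}Y\Bigr).
\]
We absorb $\max Y$ by Young's inequality and apply (C1) to obtain the estimate.
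For two solutions with the same datum, it gives $\tilde v=v$ with $a=b=0$, and then $\tilde\mu=\mu$ by \eqref{E:LimW}.
\end{proof}

\subsection{Weak convergence and characterization of the limit}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Fix $T>0$.
By \eqref{E:Unif} and (C5), every sequence $\ep\to0$ has a subsequence along which \eqref{E:Conv} holds for some pair $(v,\mu)$ in the class \eqref{E:Class}, and along which
\[
  \partial_tv^\ep\to\partial_tv\ \text{ weakly in }L^2(0,T;[H^1(\Gamma)]'),\qquad v^\ep\to v\ \text{ in }C([0,T];L^6(\Gamma)).
\]
The last convergence and (b) give $v(0)=v_0$.
Since $|F''(\xi)|\leq c(1+\xi^2)$, H\"older's inequality also gives $F'(v^\ep)\to F'(v)$ in $C([0,T];L^2(\Gamma))$.
We insert any $\eta\in L^2(0,T;H^1(\Gamma))$ into \eqref{E:Approx} and integrate in time.
The right-hand sides tend to zero by \eqref{E:ab} and $\ep\Lambda\to0$.
Hence $(v,\mu)$ satisfies \eqref{E:LimW} and is a weak solution on $[0,T)$.

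By Lemma \ref{L:Stab}, the limit does not depend on the subsequence, so \eqref{E:Conv} holds for the whole family.
By the same lemma, the solutions obtained for different $T$ agree where both are defined, and together they form the unique global weak solution.
\end{proof}

\subsection{Difference estimates}

\begin{proof}[Proof of Theorem \ref{T:Sur}]
Apply Lemma \ref{L:Stab} to $(\tilde v,\tilde\mu)=(v^\ep,\mu^\ep)$, and use \eqref{E:ab} and $1+T\leq e^T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Bulk}]
By \eqref{E:Weak}, \eqref{E:F1}, and (C2), for a.a.\ $t$ the function $u(t)$ lies in $H^2(\Oe)$, satisfies the Neumann condition, and solves $-\Delta u=q+Az-F'(u)$.
Lemma \ref{L:H2}, \eqref{E:F1}, \eqref{E:z6}, and \eqref{E:pq} then give
\[
  \int_0^T\|u\|_2^2\,dt\leq c(1+T).
\]
This and Lemma \ref{L:H2} prove the estimate for $\bar{\bm{\nu}}\cdot\nabla u$.
By Lemma \ref{L:Ave},
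\[
  \|u-\bar v\|_0+\|\overline{\mathbf{P}}\nabla u-\overline{\nG v}\|_0\leq c\ep\|u\|_2+c\|v^\ep-v\|_{H^1(\Gamma)}.
\]
Taking the norm in $L^2(0,T)$ and using Theorem \ref{T:Sur}, we obtain the other estimate.
\end{proof}

\end{document}
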